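\documentclass[11pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\crit}{\operatorname{crit}_{\mathrm{nv}}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}

\begin{document}

\title[Critical points on geodesic triangles]{Critical points of the second Neumann eigenfunctions on geodesic triangles of constant curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the critical points and the global extrema of the second Neumann eigenfunction on every non-equilateral geodesic triangle of constant curvature, with no restriction on its size or its angles. The eigenvalue is always simple, as Hatcher conjectured, and the eigenfunction is strictly monotone along the longest side. The full theorem of Chen, Gui and Yao on Euclidean triangles holds for all hyperbolic triangles. On the sphere it holds exactly when the triangle has at most one obtuse angle and its two largest angles are not both right. In the remaining cases we find the critical set that replaces theirs. The proof uses a deformation of shape and curvature, Killing derivatives, and reflections in altitudes and bisectors.
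\end{abstract}

\keywords{Hot spots; Neumann eigenfunctions; geodesic triangles; Killing fields; continuity method}
\subjclass[2020]{35P05, 58J50, 35B38, 35B50}
\maketitle

\section{Introduction}

Let $M_\kappa$ be the complete simply connected surface of constant curvature $\kappa$. On a bounded Lipschitz domain $\Omega\subset M_\kappa$, the problem
\[
\Delta u+\mu u=0\ \text{ in }\Omega,\qquad \partial_\nu u=0\ \text{ on }\partial\Omega
\]
has eigenvalues $0=\mu_1<\mu_2\le\cdots$. Rauch's hot spots conjecture predicts that an eigenfunction for $\mu_2$ has its extrema only on the boundary. Classical positive results include \cite{BB99,JN00,AB04}, and Judge and Mondal \cite{JM20} treated Euclidean triangles. A recent preprint of OpenAI \cite{OAI} excludes interior critical points on smooth simply connected planar domains. Deng, Jiang, Yang and Zou \cite{DJYZ} do so for simply connected Lipschitz domains in the Euclidean and hyperbolic planes, and in an open hemisphere when $\mu_2>2\kappa$. These theorems do not count or locate the critical points on the boundary, and they do not decide whether $\mu_2$ is simple.

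For Euclidean triangles, Chen, Gui and Yao \cite[Theorem 1.2]{CGY} answered all of these questions. If the triangle is not equilateral, they prove the following six properties.
\begin{enumerate}[label=(\roman*)]
\item There is at most one non-vertex critical point, and it is a saddle on the shortest side.
\item This point exists exactly for the acute triangles that are not superequilateral (isosceles with the base as longest side).
\item The eigenfunction vanishes at a vertex only in the superequilateral case. Otherwise its nodal line joins the two longest sides.
\item The global extrema are exactly the endpoints of the longest side.
\item The eigenfunction is strictly monotone in the direction normal to the shortest side.
\item The eigenvalue is simple (first shown in \cite{AB04,Siu15}).
\end{enumerate}

Less is known for $\kappa\ne0$. Hatcher \cite{Hat25} proved simplicity, monotonicity along a Killing field, and the absence of non-vertex critical points for \emph{non-acute} hyperbolic triangles. He conjectured that $\mu_2$ is simple for every non-equilateral triangle in every curvature. Seto, Wei and Xia \cite{SWX} extended his theorem to non-acute spherical triangles of diameter at most $\pi/(2\sqrt\kappa)$, apart from those with two right angles. Neither paper describes the critical set for acute triangles, where the saddle point appears, or for large spherical triangles.

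\subsection{The second Neumann eigenfunction in geodesic triangles}

Let $T\subset M_\kappa$ be an open geodesic triangle with vertices $z_1,z_2,z_3$ in counterclockwise order and angles $\alpha_i\in(0,\pi)$. Let $e_i$ be the side opposite $z_i$. We write $\mu=\mu_2(T)$, and $u$ is an eigenfunction for $\mu$. The set of critical points of $u$ in $\overline T$ other than the vertices is $\crit(u)$. The Killing field that rotates counterclockwise about a point $P$ is $R_P$.

\begin{thm}\label{main}
Let $\kappa\in\mathbb R$ and let $T\subset M_\kappa$ be a non-equilateral geodesic triangle with $\alpha_1\ge\alpha_2\ge\alpha_3$, so that $|e_1|\ge|e_2|\ge|e_3|$. Then $\mu$ is simple, and the sign of $u$ can be chosen so that the following statements hold.
\begin{enumerate}[label=\rm(\arabic*)]
\item $u$ is strictly increasing along $e_1$ from $z_2$ to $z_3$, and $R_{z_1}u>0$ in $T$. It is symmetric if $\alpha_1=\alpha_2$ and antisymmetric if $\alpha_2=\alpha_3$.
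\item The critical points and the global extrema are as follows.
\begin{enumerate}[label=\rm(\alph*)]
\item If $\alpha_1<\pi/2$ and $\alpha_2>\alpha_3$, then $\crit(u)$ is one nondegenerate saddle on $e_3$. The maximum is attained only at $z_3$. The minimum is attained only at $z_2$, and also at $z_1$ if $\alpha_1=\alpha_2$.
\item If $\alpha_1<\pi/2$ and $\alpha_2=\alpha_3$, or if $\alpha_2\le\pi/2\le\alpha_1$ and $\alpha_1>\alpha_2$, then $\crit(u)=\emptyset$. The maximum is attained only at $z_3$ and the minimum only at $z_2$.
\item If $\alpha_1=\alpha_2=\pi/2$, then $\crit(u)$ is the interior of $e_3$. The maximum is attained only at $z_3$ and the minimum exactly on $e_3$.
\item If $\alpha_2>\pi/2$, and either $\alpha_3\le\pi/2$ or $\alpha_1=\alpha_2$, then $\crit(u)$ is one point of $e_3$. It is the only minimum point, and $z_3$ is the only maximum point.
\item If $\alpha_3>\pi/2$ and $\alpha_1>\alpha_2$, then $\crit(u)$ consists of two points: the only maximum point, on $e_2$, and the only minimum point, on $e_3$.
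\end{enumerate}
\item Suppose that $\alpha_3\le\pi/2$. Then $u$ vanishes at a vertex if and only if $\alpha_2=\alpha_3$; otherwise its nodal line joins interior points of $e_1$ and $e_2$. Moreover, $Ku>0$ in $T$ for every Killing field $K$ that is normal to $e_3$ and points into $T$ along $e_3$.
\end{enumerate}
\end{thm}

Cases (c)--(e) occur only on the sphere, and property (iv) fails in each of them. Reading (v) as the last statement of (3), we obtain the exact range of validity of the Euclidean theorem.

\begin{cor}
Properties {\rm(i)--(vi)} hold for every non-equilateral triangle with $\kappa\le0$. They all hold for a non-equilateral spherical triangle if and only if it has at most one obtuse angle and its two largest angles are not both right.
\end{cor}

\begin{rmk}
Parts (1) and (2) cover all non-equilateral triangles, and they prove Hatcher's conjecture. We do not know whether the criterion in (3) for vanishing at a vertex remains true when all three angles are obtuse.
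\end{rmk}

\subsection{Sketch of the proof}

We use the continuity method of \cite{JN00,JM20,CGY}, letting the curvature vary as in \cite{Hat25}. The deformation starts from a spherical triangle with two right angles, so the Euclidean theorem is reproved along the way. We use neither that theorem nor \cite{OAI,DJYZ}.

From \cite{CGY} we take the idea of carrying the signs of rotational derivatives and of reflected differences along the deformation. Lemma \ref{strict} adapts their argument for excluding critical points on the two longer sides. Three steps need other arguments.

First, the proof of (iii) in \cite{CGY} rests on an explicit Euclidean comparison of eigenvalue bounds. We instead fold the longest side at the foot of its altitude, show that the folded boundary values change sign at most once, and test them against a singular radial solution. Regular radial solutions were used as comparison functions in \cite{Miy09,SWX}.

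Second, we prove an inequality between Neumann and mixed eigenvalues for all spherical triangles with at most one obtuse angle, through a vector-valued eigenvalue problem.

Third, for triangles with three obtuse angles we replace that inequality by reflections in two angle bisectors.

\subsection{Outline of the paper}

Section \ref{pre} collects the tools. Sections \ref{mon}--\ref{loc} prove Theorem \ref{main} when $\alpha_3\le\pi/2$, and Section \ref{obt} treats three obtuse angles.

\subsection{Notation}

Throughout, $\{i,j,k\}=\{1,2,3\}$ and $c_i=\cos\alpha_i$. We write $xy$ for a geodesic segment, $|xy|$ for its length, and $d_x$ for the distance from $x$. On $\partial T$, $\nu$ is the outer normal, $\tau$ is the counterclockwise unit tangent, and
\[
g=\partial_\tau u .
\]
The function $\sn$ solves $y''+\kappa y=0$ with $y(0)=0$ and $y'(0)=1$, and $\cs=\sn'$. When a single spherical triangle is discussed we scale to $\kappa=1$. We use the law of cosines in the form
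\begin{equation}\label{cos}
c_i+c_jc_k=\sin\alpha_j\sin\alpha_k\,\cs|e_i| ,
\end{equation}
and the following elementary fact about a triangle $ABC$.
\begin{enumerate}[label=(G)]
\item If $\angle B\ge\pi/2\ge\angle C$ and these angles are not both right, then $d_A$ has positive derivative inside $BC$, in the direction from $B$ to $C$. If both angles are acute, the only critical point of $d_A$ on $BC$ is a minimum, at the foot of the altitude. If both are obtuse, it is a maximum.
\end{enumerate}

\section{Preliminaries}\label{pre}

\subsection{Maximum principles}

A \emph{solution} is a solution of $\Delta w+\mu w=0$. Put $Q(\varphi)=\int(|\nabla\varphi|^2-\mu\varphi^2)$. For a triangle $D$ and a union $\Gamma$ of its sides, $\lambda(D,\Gamma)$ is the first eigenvalue with Dirichlet conditions on $\Gamma$ and Neumann conditions elsewhere. Let $\lambda_D=\lambda(T,\partial T)$. We use four standard facts about solutions in $H^1(D)\cap C(\overline D)$.

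\begin{enumerate}[label=(P\arabic*)]
\item If $\lambda(D,\Gamma)>\mu$, $w\ge0$ on $\Gamma$, and $\partial_\nu w\ge0$ off $\Gamma$, then $w\ge0$.
\item If $w=0$ on $\Gamma$ and $\partial_\nu w\ge0$, $\not\equiv0$, off $\Gamma$, then $\lambda(D,\Gamma)\ne\mu$. If also $w\ge0$, then $\lambda(D,\Gamma)>\mu$. Likewise, $\lambda_D>\mu$ if there is a nonnegative solution in $T$ with nonzero boundary values.
\item Let $\lambda(D,\Gamma)\ge\mu$. Let $N\ne D$ be a nodal domain of $w$ with $w\,\partial_\nu w\le0$ on $\partial N\cap(\partial D\setminus\Gamma)$. Then $N$ \emph{reaches} $\Gamma$, that is, $\overline N$ contains a point of $\Gamma$ where $w\ne0$.
\item Two nonzero functions in $H^1(T)$ with $Q\le0$ and essentially disjoint supports have $Q=0$, and their supports cover $T$.
\end{enumerate}
For (P2), pair $w$ with the positive first eigenfunction. If (P3) failed, $w\mathbf 1_N$ would be a first eigenfunction that vanishes on an open set. In (P4), the combination with mean zero is a second Neumann eigenfunction, and unique continuation applies.

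\subsection{Killing derivatives}

The eigenfunction $u$ extends analytically across the open sides by reflection, and $u\in H^2(T)\cap C^1(\overline T)$ by the expansion \eqref{exp} below. So for each Killing field $K$, the function $Ku$ is a solution in $H^1(T)\cap C(\overline T)$. The component $K\cdot\tau$ is constant on each side, and $Ku=(K\cdot\tau)g$ there. For $P\in\overline T$, the component $R_P\cdot\tau$ on $e_i$ is zero if $P\in e_i$ and positive otherwise.

Let $V_i$ be the positive multiple of $R_{z_i}$ with $V_i\cdot\tau=1$ on $e_i$. The three fields $V_i$ form a basis of the Killing fields. Let $W_i$ be the Killing field that equals $\tau$ along $e_i$. Put $f_i=V_iu$ and $w_i=W_iu$. Then
\begin{equation}\label{bv}
\begin{aligned}
f_i&=g\ \text{ on }e_i, & f_i&=0\ \text{ on }e_j\cup e_k,\\
w_i&=g,\quad \partial_\nu w_i=0\ \text{ on }e_i,\qquad & w_i&=-c_k\,g\ \text{ on }e_j .
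\end{aligned}
\end{equation}
Suppose that $P$ lies at distance $h\ge0$ along a geodesic that leaves $e_i$ perpendicularly into $T$. At distance $t$ along this geodesic both $W_i$ and $R_P$ are normal to it, and
\begin{equation}\label{perp}
\sn(h-t)\,w_i=\cs(t)\,R_Pu .
\end{equation}
If $g$ has a zero of order $m$ inside $e_i$, then $w_i$ has leading term $c\,r^m\cos m\theta$ there. Its nodal set therefore cuts a half-neighborhood of the zero into $m+1$ sectors of alternating sign \cite{Che76}.

\begin{lma}\label{hopf}
\begin{enumerate}[label=\rm(\arabic*)]
\item If $\alpha_j$ and $\alpha_k$ are not both right, then $g\not\equiv0$ on $e_i$. If moreover $f_i\ge0$ in $T$, then $f_i>0$ in $T$ and $\lambda_D>\mu$.
\item Let $p$ be a critical point inside a side, and let $P\in\overline T\setminus\{p\}$. If $R_Pu$ has a strict sign in $T$ near $p$, then $(\partial_\tau d_P)\,u_{\nu\nu}$ has that strict sign at $p$.
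\end{enumerate}
\end{lma}

\begin{proof}
(1) If $g\equiv0$ on $e_i$, then $w_i$ has zero Cauchy data, so $w_i\equiv0$. If $c_k\ne0$, then $g\equiv0$ on $e_j$ by \eqref{bv}. Hence $w_j\equiv0$ and $u$ is constant, which is false. The rest follows from the strong maximum principle and (P2).

(2) Since $u_{\tau\nu}=0$, at $p$ we have $\partial_\nu(R_Pu)=(R_P\cdot\nu)u_{\nu\nu}$. Also $R_P\cdot\nu=-\sn(d_P)\,\partial_\tau d_P$. Apply Hopf's lemma.
\end{proof}

\subsection{Vertices and deformations}

At a vertex $z$ of angle $\alpha$, put $\beta=\pi/\alpha>1$. Use polar coordinates in which $\theta=0$ is the side that leaves $z$ in the direction $\tau$. Separation of variables (\cite[Section 4]{JM20}, \cite[Section 4]{Hat25}) gives
\begin{equation}\label{exp}
u=\sum_{n\ge0}a_nS_n(r)\cos n\beta\theta,\qquad S_n=r^{n\beta}(1+O(r^2)),\quad S_0=1-\tfrac{\mu}{4}r^2+O(r^4).
\end{equation}
Write $a=a_0=u(z)$ and $b=b(z)=a_1$. On the two sides at $z$,
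\begin{equation}\label{gexp}
g=\pm\tfrac\mu2\,a\,r\,(1+O(r^2))+\beta b\,r^{\beta-1}(1+O(r^2))+O(r^{2\beta-1}),
\end{equation}
with the upper sign on the side that arrives at $z$. If $R_zu=\partial_\theta u$ has a strict sign near $z$, its leading term must have $n=1$. Hence $b$ is nonzero and has the opposite sign.

The angle triples of all triangles of all curvatures form the convex set
\[
\{\alpha\in(0,\pi)^3:\ \alpha_j+\alpha_k<\pi+\alpha_i\ \text{ for all } i\}.
\]
With the normalization $|e_3|=1$, the angles determine $\kappa$ by \eqref{cos}. They also determine the triangle, which we view as a continuously varying smooth metric on a fixed triangle.

A \emph{pair} $(T,u)$ is a triangle with an $L^2$-normalized second eigenfunction. By standard elliptic theory, $\mu$ is continuous in $T$, and pairs over a convergent sequence of triangles have a convergent subsequence. The convergence is uniform, and smooth away from the vertices. The $a_n$ are computed from the Fourier coefficients of $u$ on a fixed small arc. So $a$ and $b$ are continuous, and the error terms in \eqref{exp} and \eqref{gexp} are locally uniform.

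Since $2\beta-1>\max\{1,\beta-1\}$, we can read off from \eqref{gexp} the following \emph{stability of signs}, on a neighborhood of $z$ that is uniform for nearby pairs.
\begin{enumerate}[label=(V\arabic*)]
\item If $\beta>2$ and $a\ne0$, then $g$ has the sign of the first term.
\item If $\beta<2$ and $b\ne0$, then $g$ has the sign of $b$.
\item If $(a,b)\ne(0,0)$, then $g>0$ for those nearby pairs whose two terms are both nonnegative, and $g<0$ if both are nonpositive.
\end{enumerate}

Finally, consider a spherical triangle with two right angles and a third angle $\alpha\ne\pi/2$. Separating variables at the third vertex gives the eigenvalues $\ell(\ell+1)$ with $\ell=n\beta+2m$, $n,m\ge0$. So $\mu$ is simple, and
\begin{equation}\label{bi}
u=3\cos^2r-1\ \text{ if }\alpha<\pi/2,\qquad u=-\sin^\beta r\,\cos\beta\theta\ \text{ if }\alpha>\pi/2 .
\end{equation}
These formulas, together with Lemma \ref{hopf}(1) and (P1), give Theorem \ref{main} for such triangles.

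\section{Properties of monotone eigenfunctions}\label{mon}

Until Proposition \ref{short} we do not order $\alpha_1$ and $\alpha_2$. Define
\[
\cR=\{\alpha_3\le\tfrac\pi2,\ \alpha_3<\alpha_1,\ \alpha_3<\alpha_2\},\qquad
\cR'=\{\alpha_3=\alpha_2<\tfrac\pi2,\ \alpha_2<\alpha_1\}.
\]
The set $\cR$ is convex, and $\cR'$ lies in its closure. On $\cR\cup\cR'$,
\begin{equation}\label{pos}
c_3+c_1c_2>0 .
\end{equation}
Indeed, if $c_1c_2<0$ then $|c_1c_2|<\max\{c_1,c_2\}\le c_3$. Otherwise both terms are nonnegative, and they cannot both vanish.

If $\alpha_2<\pi/2$, let $H_1\in e_1$ be the foot of the altitude from $z_1$, and set
\[
T_1=\triangle z_1H_1z_2,\qquad \Lambda_1=\lambda(T_1,z_1H_1).
\]
If $\alpha_2\ge\pi/2$, set $\Lambda_1=\infty$. Define $H_2$, $T_2=\triangle z_2H_2z_1$ and $\Lambda_2$ by exchanging the indices $1$ and $2$. As $\alpha_2\uparrow\pi/2$, the triangle $T_1$ collapses onto its Dirichlet side. Thus the $\Lambda_i$ are continuous with values in $(0,\infty]$.

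Call a pair with $T\in\cR\cup\cR'$ \emph{monotone} if
\begin{equation}\label{M}
f_1\ge0\ge f_2\ \text{ in }T,\qquad u(z_1)\le0,\quad u(z_2)\le0,\qquad \Lambda_1\ge\mu,\quad\Lambda_2\ge\mu .
\end{equation}
These conditions are closed. They are preserved by reflecting $T$ and exchanging the labels $1$ and $2$.

For a monotone pair, Lemma \ref{hopf}(1) gives
\begin{equation}\label{basic}
f_1>0>f_2\ \text{ in }T,\qquad \lambda_D>\mu,\qquad b(z_1)<0<b(z_2).
\end{equation}
So $u$ has no interior critical point, and it increases strictly towards $z_3$ along $e_1$ and $e_2$. By Lemma \ref{hopf}(2) with $P=z_1$, we have $u_{\nu\nu}>0$ at every critical point inside $e_3$. Hence $z_3$ is the only maximum point, $u(z_3)>0$, and the minimum is attained only on $e_3$.

\begin{lma}\label{strict}
For a monotone pair, $g>0$ inside $e_1$ and $g<0$ inside $e_2$.
\end{lma}

\begin{proof}
By symmetry it suffices to exclude a critical point $p$ inside $e_2$. Lemma \ref{hopf}(2) with $P=z_1$ gives $u_{\nu\nu}(p)<0$. With $P=z_2$ it then gives $\partial_\tau d_{z_2}(p)>0$. By (G), this forces $\alpha_1<\pi/2$, and $p$ lies inside $H_2z_1$.

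Consider $w_2$ on $T_2$. Comparing tangential components on the three sides of $T$ shows that
\[
w_2=-c_1w_3+(1-c_1^2)f_2-(c_3+c_1c_2)f_1 .
\]
Inside $e_3$ we have $\partial_\nu w_3=0$, and $\partial_\nu f_1<0<\partial_\nu f_2$ by Hopf's lemma. So $\partial_\nu w_2>0$ there, by \eqref{pos}. Also $\partial_\nu w_2=0$ on $H_2z_1$. By \eqref{perp}, $w_2<0$ inside the altitude $z_2H_2$ (on the sphere its length is less than $\pi/2$). Since $\Lambda_2\ge\mu$, (P3) shows that each negative nodal domain of $w_2$ in $T_2$ reaches the altitude. Hence there is only one.

As $g\le0$ on $e_2$, the zero at $p$ has even order. So the first and third sectors of $w_2$ at $p$ are negative. Joining them in the negative domain produces a loop through $p$. It encloses a positive nodal domain on whose whole boundary $w_2$ vanishes. This contradicts $\lambda_D>\mu$.
\end{proof}

The next lemma counts critical points on a side. It holds for every triangle.

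\begin{lma}\label{count}
Let $D\subset T$ be a triangle with a side $I\subset e_i$. Let $\Gamma$ be the union of its other two sides, and suppose that $\lambda(D,\Gamma)\ge\mu$. Assume that some point cuts $\Gamma$ into two open arcs, with $w_i>0$ on one and $w_i<0$ on the other. Then $g$ has at most one zero inside $I$, and such a zero is simple.
\end{lma}

\begin{proof}
By (P3), every nodal domain of $w_i$ in $D$ reaches $\Gamma$. So there are exactly two of them. A multiple zero gives three consecutive sectors of alternating sign, and two simple zeros give three consecutive intervals of $I$ of alternating sign. In either case, join the outer two by a curve in their common nodal domain. The nodal domain of the middle one is then cut off from $\Gamma$, a contradiction.
\end{proof}

\section{Eigenvalue inequalities}

The Euclidean case of the next result is due to Lotoreichik and Rohleder \cite{LR17}, and the hyperbolic case to Hatcher \cite{Hat25}. A spherical version is used in \cite{SWX} for triangles of small diameter. Our spherical proof borrows the idea of a vector-valued variational problem from Rohleder \cite{Roh21}.

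\begin{prop}\label{mixed}
If $T$ has at most one obtuse angle, then $\lambda(T,e_j\cup e_k)\ge\mu$ for any two sides $e_j,e_k$.
\end{prop}

\begin{proof}
Let $\varphi$ be the eigenfunction for $\lambda=\lambda(T,e_j\cup e_k)$.

\textbf{Part 1: $\kappa\le0$.} If $\kappa=0$, place $e_i$ on a vertical line and put $E=\exp(\sqrt{-\lambda}\,y)$. If $\kappa=-1$, place $e_i$ on a vertical line of the upper half-plane. Hardy's inequality gives $\lambda\ge1/4$, and we put $E=y^s$ with $s=\frac12+\sqrt{\frac14-\lambda}$. In both cases $\Delta E=-\lambda E$, $|\nabla E|^2=\lambda|E|^2$, and $\partial_\nu E=0$ on $e_i$. The Rayleigh quotient therefore equals $\lambda$ on the complex span of $E$ and $\varphi$, so $\mu\le\lambda$.

\textbf{Part 2: $\kappa=1$.} Let $x\in\mathbb R^3$ be the position vector, and let $n_i$ be the inward unit normal to the plane of $e_i$. Then $n_i\cdot n_j=-c_k$. Let $\gamma$ be the minimum of $\int|\nabla J|^2/\int|J|^2$ over all maps
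\[
J=\phi_1n_1+\phi_2n_2+\phi_3n_3,\qquad \phi_i\in H^1(T),\quad \phi_i=0\ \text{ on }e_j\cup e_k .
\]
These are the $H^1$ maps that are parallel to $n_i$ on each $e_i$. Taking $J=\varphi n_i$ gives $\gamma\le\lambda$. Suppose that $\gamma<\mu$.

Write $J=Z+\psi x$, where $Z$ is tangent to the sphere. Then $\psi\in H^1_0(T)$, and $Z$ is normal to the sides. Since the sides are geodesic,
\[
\int\big(|\nabla Z|^2+|Z|^2\big)=\int\big((\dv Z)^2+(\curl Z)^2\big).
\]
This is Bochner's formula when each $\phi_i$ is smooth and vanishes near $e_j\cup e_k$, and it extends by density. Pointwise, $|\nabla J|^2=|\nabla Z+\psi\,\mathrm{Id}|^2+|\nabla\psi-Z|^2$. Decompose $Z=\nabla\eta+x\times\nabla\xi$ with $\eta\in H_0^1(T)$ and $\partial_\nu\xi=0$. Then
\begin{align*}
\int|\nabla J|^2&=\int\big((\Delta\xi)^2+(\Delta\eta)^2+4\psi\Delta\eta+2\psi^2+|\nabla\psi|^2\big),\\
\int|J|^2&=\int\big(|\nabla\xi|^2+|\nabla\eta|^2+\psi^2\big).
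\end{align*}
We have $\int(\Delta\xi)^2\ge\mu\int|\nabla\xi|^2$. Expand $\eta$ and $\psi$ in Dirichlet eigenfunctions, with eigenvalues $\lambda_n=\ell_n(\ell_n+1)$, where $1\le\ell_1<\ell_2\le\cdots$. In the variables $(\sqrt{\lambda_n}\,\eta_n,\psi_n)$, the remaining terms split into the blocks
\[
\begin{pmatrix}\lambda_n&-2\sqrt{\lambda_n}\\-2\sqrt{\lambda_n}&\lambda_n+2\end{pmatrix},
\qquad\text{with eigenvalues }\ \ell_n(\ell_n-1)\ \text{ and }\ (\ell_n+1)(\ell_n+2).
\]
Hence $\gamma=\ell_1(\ell_1-1)<\lambda_D$. The minimizers are the multiples of $J_0=\nabla\chi+\ell_1\chi x$, where $\chi>0$ is the first Dirichlet eigenfunction.

The components $\phi_i$ of $J_0$ solve $\Delta\phi_i+\gamma\phi_i=0$, and $\phi_i=|\nabla\chi|>0$ inside $e_i$. Put $B(\phi,\phi')=\int(\nabla\phi\cdot\nabla\phi'-\gamma\phi\phi')$. For $i\ne j$, the functions $\phi_i+\phi_j$ and $|\phi_i-\phi_j|$ have the same trace. Since $\gamma<\lambda_D$, the former minimizes the quadratic form of $B$ for that trace. This gives $B(\phi_i,\phi_j)\le0$.

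Label the angles so that $c_2,c_3\ge0$. In
\[
0=\int\big(|\nabla J_0|^2-\gamma|J_0|^2\big)=\sum_{i,j}(n_i\cdot n_j)\,B(\phi_i,\phi_j),
\]
the cross terms that involve $\phi_1$ are then nonnegative. Replacing $\phi_1$ by $-\phi_1$ does not increase the sum. It therefore yields a minimizer that is not a multiple of $J_0$, a contradiction.
\end{proof}

The next lemma uses Cheng's radial test function \cite{Che75}.

\begin{lma}\label{ball}
Let $\psi(r)$ be a nonzero radial solution with $\psi'(r')=\psi'(r'')=0$, where $0<r'<r''$ (and $r''<\pi$ on the sphere). Then $u$ changes sign in $T\cap B(x,r''-r')$ for every $x\in\overline T$.
\end{lma}

\begin{proof}
Let $\Phi$ be the regular radial solution with $\Phi(0)=1$. The functions $y=\sqrt{\sn}\,\psi'$ and $z=\sqrt{\sn}\,\Phi$ satisfy
\[
y''+\Big(\mu+\frac\kappa4-\frac3{4\sn^2}\Big)y=0,\qquad z''+\Big(\mu+\frac\kappa4+\frac1{4\sn^2}\Big)z=0 .
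\]
By Sturm comparison, $\mu+\kappa/4>0$, and $\Phi$ has a first zero $\rho$ with
\[
\rho<\pi(\mu+\kappa/4)^{-1/2}<r''-r' .
\]
Let $\varphi=\Phi(d_x)$ on $T\cap B(x,\rho)$ and $\varphi=0$ elsewhere. We have $\Phi'\le0$ on $(0,\rho)$, and $\partial_\nu d_x\ge0$ by convexity. Thus $Q(\varphi)\le0$.

Suppose, say, that $u\ge0$ on $T\cap B(x,r''-r')$. Then $T$ is not contained in this ball. So $\varphi$ and $\min\{u,0\}$ have disjoint supports that miss the nonempty open set $T\cap\{\rho<d_x<r''-r'\}$. This contradicts (P4).
\end{proof}

\section{The nodal line does not end at a vertex}

\begin{thm}\label{vertex}
Let $(T,u)$ be monotone. If $\alpha_3<\alpha_2$, then $u(z_1)<0$ and $\Lambda_1>\mu$. If $\alpha_3<\alpha_1$, then $u(z_2)<0$ and $\Lambda_2>\mu$.
\end{thm}

\begin{proof}
By symmetry we prove only the first statement. Put $r=d_{z_1}$, and let $[r_-,r_+]$ be its range on $e_1$. Then $r_+=|e_2|>|e_3|$. Let $U(r)$ be the sum of the values of $u$ at the one or two points of $e_1$ at distance $r$ from $z_1$. Near $r_+$ we have $U>0$.

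\textbf{Step 1.} \emph{We have $\Lambda_1>\mu$, and there are no $r'<r''$ with $U(r')>0>U(r'')$.}

If $\alpha_2\ge\pi/2$, then $\Lambda_1=\infty$, and both $r$ and $u$ increase along $e_1$. So let $\alpha_2<\pi/2$, and let $\sigma$ be the reflection in the altitude $z_1H_1$. Then $\sigma T_1\subset T$, and $\sigma e_3$ is a segment from $z_1$ through the interior of $T$. Since $f_1>0$, we get $\partial_\nu(u\circ\sigma)>0$ inside $e_3$. Applying (P2) to $u\circ\sigma-u$ on $T_1$ gives $\Lambda_1\ne\mu$, so $\Lambda_1>\mu$.

The solution $w=u+u\circ\sigma$ has $\partial_\nu w=0$ on both legs of $T_1$, and $\partial_\nu w>0$ inside its hypotenuse $e_3$. Suppose that $U(r')>0>U(r'')$ with $r'<r''$. At the point at distance $r'$ nearer to $z_3$, we have $u>0$. Since $u$ increases along $e_1$, this rules out $r''>|e_3|$. So there are points $y',y''$ inside $H_1z_2$, with $y'$ nearer to $H_1$, such that $w(y')>0>w(y'')$.

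By (P3), the nodal domain of $w$ at $y''$ reaches the altitude. It therefore separates the nodal domain $N$ at $y'$ from the hypotenuse. Extend $w\mathbf 1_N$ evenly across the altitude and then by zero. The result lies in $H^1(T)$, vanishes near $e_2\cup e_3$, and has $Q=0$. By Proposition \ref{mixed} it is a first eigenfunction for $\lambda(T,e_2\cup e_3)$. This is impossible, because it vanishes on an open set.

By Step 1 there is $r_0\in[r_-,r_+)$ with $U\le0$ on $(r_-,r_0)$ and $U\ge0$ on $(r_0,r_+)$.

\textbf{Step 2.} \emph{We have $u\ge0$ on $T\cap B(z_3,r_+-r_0)$ and $u\le0$ on $T\cap B(z_2,r_0-r_-)$.}

Let $y_0\in e_1$ be the point with $r=r_0$ that is nearer to $z_3$. Then $u\ge0$ on $y_0z_3$. The first set is connected and lies in $\{r>r_0\}$, so it lies on the side of $z_1y_0$ that contains $z_3$. Each of its points is reached from $y_0z_3$ by a counterclockwise arc about $z_1$ within $T$. Since $f_1>0$, we get $u\ge0$ there.

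Now let $r_0>r_-$. If $\alpha_2<\pi/2$ and $r_0\le|e_3|$, put $y=H_1$. Otherwise put $y=y_0$. In both cases $u(y)\le0$, and $|z_2y|\ge r_0-r_-$ by the triangle inequality. Start at any point of $T\cap B(z_2,|z_2y|)$ and move clockwise about $z_2$, following $e_2$ towards $z_3$ wherever the circle lies outside $T$. The function $u$ increases along this path, because $f_2<0$ and $g\le0$ on $e_2$. The path ends on $z_2y$, where $u\le0$.

\textbf{Step 3.} Let $\psi$ be the radial solution about $z_1$ with $\psi(r_0)=1$ and $\psi'(r_0)=0$. By Step 2 and Lemma \ref{ball}, $\psi'$ has no other zero in $[r_-,r_+]$. Since $\psi''(r_0)<0$, we have $U\psi'\le0$ on $(r_-,r_+)$, with strict inequality near $r_+$.

Suppose that $u(z_1)=0$. Then $u=O(r^\beta)$ and $\nabla u=O(r^{\beta-1})$ at $z_1$, while $\psi$ has at worst a logarithmic singularity. So the vertex contributes nothing to Green's formula. Both functions satisfy the Neumann condition on $e_2\cup e_3$. Therefore
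\[
0=\int_{e_1}u\,\psi'(r)\,\partial_\nu r\,ds=\int_{r_-}^{r_+}U(r)\,\psi'(r)\,m(r)\,dr ,
\]
where $m=\partial_\nu r/|\partial_\tau r|$ is positive and depends only on $r$. The last integral is negative, a contradiction. Hence $u(z_1)<0$.
\end{proof}

\section{Simplicity and uniqueness of the critical point}

\begin{lma}\label{open}
Let $(T,u)$ be monotone. If $T\in\cR$, all nearby pairs over $\cR$ are monotone. If $T\in\cR'$, all nearby pairs $(T,\tilde u)$ with $\tilde u(z_1)\le0$ are monotone.
\end{lma}

\begin{proof}
By Theorem \ref{vertex}, the conditions in \eqref{M} on the vertex values and on the $\Lambda_i$ persist for the pairs in question. So does $\lambda_D>\mu$. By (P1) it suffices to preserve the signs of $g$ on $e_1$ and $e_2$. Away from the vertices they persist by Lemma \ref{strict}. Near $z_1$ and $z_2$ they persist by (V3), because $a\le0$ at both vertices and $b(z_1)<0<b(z_2)$. Near $z_3$ they persist by (V1) if $\alpha_3<\pi/2$.

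It remains to treat $\alpha_3=\pi/2$, where $\alpha_1,\alpha_2>\pi/2$. Nearby triangles in $\cR$ have $\beta\ge2$ at $z_3$. So by \eqref{gexp} it suffices to prove $\mu a>4|b|$. Take normal coordinates at $z_3$, with $x>0$ along $e_1$ and $y>0$ along $e_2$. Then
\[
u=a-\tfrac12(Ax^2+By^2)+O(r^4),\qquad A=\tfrac\mu2a+2b,\quad B=\tfrac\mu2a-2b .
\]
We know that $A,B\ge0$ and $A+B>0$. Suppose that $A=0$. The $y$-component of $R_{z_1}$ vanishes on $e_2$ and equals $-\cos|e_2|\sin x$ on $e_1$. Hence
\[
R_{z_1}u=B\cos|e_2|\;xy+O(r^3).
\]
By \eqref{cos}, $\cos|e_2|<0$. This contradicts $f_1>0$. Thus $A>0$, and $B>0$ by symmetry.
\end{proof}

\begin{prop}\label{cont}
For every $T\in\cR\cup\cR'$, the eigenvalue $\mu$ is simple and has a monotone eigenfunction.
\end{prop}

\begin{proof}
Suppose that $T$ has a monotone eigenfunction. In the unit sphere of its eigenspace, consider the set $\{u(z_1)\le0\}$. By Lemma \ref{open}, the monotone eigenfunctions form a nonempty open and closed subset of it. If the eigenspace had dimension at least two, this set would be connected and would contain two opposite functions. These cannot both be monotone. Hence $\mu$ is simple.

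The set of triangles in $\cR$ with a monotone eigenfunction is closed, by compactness. It is open, by simplicity and Lemma \ref{open}. By \eqref{bi}, it contains the triangles with $\alpha_1=\alpha_2=\pi/2$. So it equals $\cR$. Taking limits gives a monotone eigenfunction on each triangle of $\cR'$.
\end{proof}

From now on $u$ is this eigenfunction. If $T\in\cR'$, then $u$ is monotone on the base $e_1$, so by simplicity it is antisymmetric. Then $u(z_1)=0$, and Lemma \ref{strict} gives $\crit(u)=\emptyset$. If $T\in\cR$ and $\alpha_1=\alpha_2$, then $u$ is symmetric, because $u(z_3)\ne0$.

\begin{prop}\label{short}
Let $T\in\cR$ with $\alpha_1\ge\alpha_2$, and suppose that these two angles are not both right.
\begin{enumerate}[label=\rm(\arabic*)]
\item If $\alpha_1<\pi/2$, then $\crit(u)$ is one nondegenerate saddle on $e_3$.
\item If $\alpha_2\le\pi/2\le\alpha_1$, then $g<0$ inside $e_3$, and $\crit(u)=\emptyset$.
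\item If $\alpha_2>\pi/2$, then $\crit(u)$ is one point of $e_3$, and it is the only minimum point.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{basic} and Lemma \ref{strict}, only $e_3$ has to be examined. Recall that $w_3=-c_2g$ on $e_1$ and $w_3=-c_1g$ on $e_2$.

(1) Here $w_3<0$ inside $e_1$ and $w_3>0$ inside $e_2$. By Proposition \ref{mixed}, Lemma \ref{count} applies with $D=T$. By (V1) and Theorem \ref{vertex}, $g$ is positive on $e_3$ near $z_1$ and negative near $z_2$. So $g$ has exactly one zero inside $e_3$, and there $u_{\tau\tau}<0<u_{\nu\nu}$.

(2) Here $w_3\le0$, $\not\equiv0$, on $e_1\cup e_2$. By Proposition \ref{mixed} and (P3), $w_3$ has no positive nodal domain. The strong maximum principle and Hopf's lemma give $w_3<0$ inside $e_3$.

(3) The triangle is spherical. By \eqref{cos} and \eqref{pos}, $|e_3|<\pi/2<|e_1|,|e_2|$. By (G), $r=d_{z_3}>\pi/2$ on $e_3$. Let $\varphi=3\cos^2r-1$ for $r\le\pi/2$, and $\varphi=-1$ for $r>\pi/2$. The positive and negative parts of $\varphi$ have Rayleigh quotients at most $6$, so $\mu\le6$.

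The perpendiculars to $e_3$ at $z_1$ and $z_2$ enter $T$ and meet there, at the pole $O$ of $e_3$. Let $D=\triangle z_1z_2O$ and $\Gamma=z_1O\cup z_2O$. Then $\lambda(D,\Gamma)=\ell(\ell+1)$ with $\ell=\pi/|e_3|>2$, so $\lambda(D,\Gamma)>\mu$. By \eqref{perp} and \eqref{basic}, $w_3<0$ inside $z_1O$ and $w_3>0$ inside $z_2O$. Thus Lemma \ref{count} applies. By (V2), $g$ is negative on $e_3$ near $z_1$ and positive near $z_2$. Its unique zero is the minimum point.
\end{proof}

\section{The location of the global extrema}\label{loc}

In this section $T$ is any triangle with $\alpha_1\ge\alpha_2$. Let $y_3\in e_3$ be the foot of the bisector from $z_3$, and let $\sigma_3$ be the reflection in that bisector. Put
\[
T^-=\triangle z_3z_1y_3,\qquad T^+=\triangle z_3y_3z_2 ,
\]
so that $\sigma_3T^-\subset T^+$. Consider the closed condition
\begin{equation}\label{S3}
u\ge u\circ\sigma_3\quad\text{in }T^- .\tag{S$_3$}
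\end{equation}
It holds if $\alpha_1\ge\pi/2\ge\alpha_2$, $\alpha_1>\alpha_2$, and $f_3\le0$ in $T$. Indeed, by (G), the counterclockwise arc about $z_3$ from $x\in T^-$ to $\sigma_3x$ then lies in $T$.

\begin{lma}\label{bis}
Suppose that $f_1\ge0$ in $T$, that $g\not\equiv0$ on $e_1$, and that \eqref{S3} holds. Then $R_{y_3}u>0$ in $T^+$. If moreover $\alpha_1>\alpha_2$, then:
\begin{enumerate}[label=\rm(\arabic*)]
\item $f_3<0$ on $z_3y_3\setminus\{z_3\}$, and in particular $g(y_3)<0$;
\item $b(z_3)>0$ and $u(z_1)>u(z_2)$;
\item \eqref{S3} holds for all nearby pairs with $f_1\ge0$.
\end{enumerate}
\end{lma}

\begin{proof}
Let $n$ be the unit normal to the bisector that points into $T^-$, and let $v=u-u\circ\sigma_3$. On the bisector, $R_{y_3}$ is a nonnegative multiple of $n$ and $R_{z_3}$ is a nonpositive multiple. By \eqref{S3},
\begin{equation}\label{dn}
\partial_nu\ge0\quad\text{on }z_3y_3 .
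\end{equation}
Hence $R_{y_3}u\ge0$, $\not\equiv0$, on $\partial T^+$. Since $\lambda_D>\mu$, we get $R_{y_3}u>0$ in $T^+$.

Now let $\alpha_1>\alpha_2$. The segment $\sigma_3(z_1y_3)$ runs through $T^+$, and along it $R_{y_3}$ points into $\sigma_3T^-$. Consequently,
\begin{equation}\label{src}
v=0\ \text{ on }z_3y_3,\qquad \partial_\nu v=0\ \text{ on }e_2,\qquad \partial_\nu v>0\ \text{ inside }z_1y_3 .
\end{equation}
So $v>0$ in $T^-$, and $\lambda(T^-,z_3y_3)>\mu$ by (P2). By Hopf's lemma, $\partial_nu>0$ inside the bisector.

The solution $R_{y_3}u$ vanishes on $e_3$, so its leading term at $y_3$ is $c\,r^m\sin m\theta$. It is positive in $T^+$, whose angle at $y_3$ is obtuse. Hence $m=1$, which means that $\nabla u(y_3)\ne0$. This gives $\partial_nu(y_3)>0$ and proves (1).

At $z_3$ we have $v=2\sum_{n\text{ odd}}a_nS_n\cos n\beta\theta$, and positivity forces $b(z_3)>0$. Since $\sigma_3z_1$ lies inside $e_1$, we have $u(z_1)\ge u(\sigma_3z_1)>u(z_2)$. This proves (2).

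By (1), $b(z_3)>0$ and \eqref{exp}, inequality \eqref{dn} persists for nearby pairs. So do $\lambda_D>\mu$ and $\lambda(T^-,z_3y_3)>\mu$. If such a pair has $f_1\ge0$, we obtain \eqref{src} for it as above. Then (P1) gives \eqref{S3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} when $\alpha_3\le\pi/2$]
Triangles with two right angles are covered by \eqref{bi}. All others lie in $\cR\cup\cR'$. Proposition \ref{cont} and the remarks after it prove part (1), and Proposition \ref{short} gives the critical set when $T\in\cR$.

The extrema remain to be located only in case (a) with $\alpha_1>\alpha_2$. The set $\cR\cap\{\alpha_1>\alpha_2\}$ is convex, and $u$ varies continuously over it. By Lemma \ref{bis}, condition \eqref{S3} is open and closed on this set. It holds at a Euclidean right triangle, where $f_3<0$ by Proposition \ref{short}(2). Hence it holds throughout, and $u(z_1)>u(z_2)$. This completes part (2).

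For part (3), let $T\in\cR$. By Theorem \ref{vertex}, $u(z_1),u(z_2)<0<u(z_3)$. So $u$ has exactly one zero on each of $e_1$ and $e_2$. It is negative on $e_3$. This is clear unless there is a saddle $p$. If $u(p)\ge0$, then $u>0$ at interior points near $p$, because $u_{\nu\nu}(p)>0$. The positive nodal domain would then separate $z_1$ from $z_2$, contrary to Courant's theorem. The nodal set has no singular points, and it has no loops because $\lambda_D>\mu$. It is therefore one arc from $e_1$ to $e_2$.

Finally, the fields $K$ in (3) have the form $sV_1-tV_2$ with $s,t\ge0$ not both zero. So $Ku>0$ by \eqref{basic}.
\end{proof}

\section{Triangles with three obtuse angles}\label{obt}

Let $\cC=\{\alpha_1>\alpha_2>\pi/2,\ \alpha_1>\alpha_3>\pi/2\}$. This set is convex, and we do not order $\alpha_2$ and $\alpha_3$. Let $y_2\in e_2$ be the foot of the bisector from $z_2$, and let $\sigma_2$ be the reflection in that bisector.

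Reflecting $T$, exchanging the labels $2$ and $3$, and replacing $u$ by $-u$ preserves the signs of $g$, of $b$, and of all rotational derivatives. It turns \eqref{S3} into
\begin{equation}\label{S2}
u\le u\circ\sigma_2\quad\text{in }\triangle z_2z_1y_2 .\tag{S$_2$}
\end{equation}
Suppose that $\alpha_1>\alpha_3$, $f_1\ge0$, $g\not\equiv0$ on $e_1$, and \eqref{S2} holds. Then the mirror image of Lemma \ref{bis} gives
\[
R_{y_2}u>0\ \text{ in }\triangle z_2z_3y_2,\qquad g(y_2)<0,\qquad b(z_2)>0,\qquad u(z_1)<u(z_3).
\]

Call a pair \emph{regular} if it satisfies the closed conditions
\[
f_1\ge0\ \text{ in }T,\qquad \eqref{S2},\qquad \eqref{S3},\qquad g\le0\ \text{ on }y_2z_1\cup z_1y_3 .
\]

\begin{prop}\label{reg}
For every $T\in\cC$, the eigenvalue $\mu$ is simple and has a regular eigenfunction. For this eigenfunction, $g>0$ inside $e_1$ and $g<0$ on $(y_2z_1\cup z_1y_3)\setminus\{z_1\}$.
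\end{prop}

\begin{proof}
\textbf{Step 1.} \emph{A regular pair satisfies the strict inequalities.}

Let $p$ be a critical point inside $e_1$. Both $R_{y_3}u$ and $R_{y_2}u$ are positive near $p$. The triangle $y_3z_2z_3$ is obtuse at $z_2$ and acute at $z_3$, so $\partial_\tau d_{y_3}(p)>0$ by (G). In the same way $\partial_\tau d_{y_2}(p)<0$. Lemma \ref{hopf}(2) now gives both $u_{\nu\nu}(p)>0$ and $u_{\nu\nu}(p)<0$, which is absurd.

Next, $f_3\le0$, $\not\equiv0$, on $\partial T^-$, so $f_3<0$ in $T^-$. Let $p$ be a critical point inside $z_1y_3$. Lemma \ref{hopf}(2) with $P=z_1$ gives $u_{\nu\nu}(p)>0$. With $P=z_3$ it then gives $\partial_\tau d_{z_3}(p)<0$. This contradicts (G), since $T^-$ is obtuse at $z_1$ and acute at $y_3$. The segment $y_2z_1$ is treated symmetrically, and $g(y_2),g(y_3)<0$ by Lemma \ref{bis}.

\textbf{Step 2.} \emph{Regularity is an open condition over $\cC$.}

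We have $b(z_1)<0$ and $b(z_2),b(z_3)>0$. By Step 1 and (V2), the signs of $g$ persist. Then $f_1\ge0$ persists by (P1), and \eqref{S2} and \eqref{S3} persist by Lemma \ref{bis}. As in Proposition \ref{cont}, it follows that $\mu$ is simple whenever it has a regular eigenfunction. So the triangles with a regular eigenfunction form an open and closed subset of $\cC$.

\textbf{Step 3.} \emph{This subset is not empty.}

Take $T_*\in\partial\cC$ with $\alpha_1>\pi/2=\alpha_2=\alpha_3$. Its eigenfunction \eqref{bi} has $g>0$ inside $e_1$ and $g<0$ inside $e_2$ and $e_3$. Hence $f_1>0>f_2,f_3$. By the observation after \eqref{S3} and its mirror image, this pair is regular. Also $u(z_2)<0<u(z_3)$. So the argument of Step 2 applies at $T_*$, with (V3) in place of (V2) at $z_2$ and $z_3$. Since $\mu$ is simple at $T_*$, all triangles of $\cC$ near $T_*$ have a regular eigenfunction.
\end{proof}

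\begin{proof}[Proof of Theorem \ref{main} when $\alpha_3>\pi/2$]
\textbf{Case 1: $\alpha_1>\alpha_2$.} Part (1) follows from Proposition \ref{reg}. We claim that $g$ has exactly one zero inside $y_3z_2$. It has at least one, because $g(y_3)<0$ and $g>0$ near $z_2$ by (V2).

Since $T^+$ is obtuse at $y_3$, the perpendicular to $e_3$ at $y_3$ runs through $T^+$ to a point $y$ inside $e_1$. Let $D=\triangle y_3z_2y$ and $\Gamma=y_3y\cup yz_2$. By the law of sines,
\[
\frac{\sin|y_3z_2|}{\sin|y_3z_1|}=\frac{\sin|e_1|}{\sin|e_2|}=\frac{\sin\alpha_1}{\sin\alpha_2}<1 .
\]
As $|e_3|<\pi$, this gives $|y_3z_2|<|y_3z_1|$. By convexity, the mirror image of $D$ in $y_3y$ lies in $T$, and its base lies in $e_3$. Extend the eigenfunction for $\lambda(D,\Gamma)$ and its mirror image by zero. They are functions in $H^1(T)$ with essentially disjoint supports, so $\lambda(D,\Gamma)\ge\mu$ by (P4).

By \eqref{cos} applied to $D$, we have $|y_3y|>\pi/2$. Since $R_{y_3}u>0$ in $T^+$, formula \eqref{perp} shows that $w_3$ is negative on $y_3y$ up to distance $\pi/2$ from $y_3$, and positive beyond. Also $w_3=-c_2g>0$ inside $e_1$. Lemma \ref{count} now proves the claim.

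Symmetrically, $g$ has exactly one zero inside $z_3y_2$. So along $\partial T$ the function $u$ increases from the critical point on $e_3$, through $z_2$ and $z_3$, to the critical point on $e_2$. It decreases on the complementary arc. There are no interior critical points, since $f_1>0$. This proves (e).

\textbf{Case 2: $\alpha_1=\alpha_2$.} For any second eigenfunction $u$, the difference $u-u\circ\sigma_3$ is either zero or an antisymmetric second eigenfunction. In the latter case its nodal domains are $T^\pm$, by Courant's theorem. Hence \eqref{S3} is equivalent to $b(z_3)\ge0$, and $b(z_3)=0$ only if $u$ is symmetric.

In the unit sphere of the eigenspace, consider the set $\{b(z_3)\ge0\}$. Let $\mathcal K$ be the closed subset on which $f_1\ge0$ and \eqref{S2} hold. Taking limits from $\cC$ shows that $\mathcal K\neq\emptyset$. We check that $\mathcal K$ is relatively open. For $u\in\mathcal K$, the argument of Step 1 above gives $g>0$ inside $e_1$. Near $z_2$ this sign persists by (V2). Near $z_3$ it persists by (V2) if $b(z_3)>0$. If $b(z_3)=0$, then $u$ is symmetric, so $f_1>0>f_2$ and $z_3$ is the maximum point. Thus $u(z_3)>0$, and (V3) applies. So $f_1\ge0$ persists, and \eqref{S2} persists by Lemma \ref{bis}.

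As in Proposition \ref{cont}, we conclude that $\mu$ is simple. Let $u\in\mathcal K$. If $u$ were antisymmetric, \eqref{S3} would give $u(z_1)\ge0=u(z_3)$, contrary to $u(z_1)<u(z_3)$. So $u$ is symmetric, and it restricts to a second Neumann eigenfunction of $T^-$. The angles of $T^-$ are $\alpha_1>\pi/2>\alpha_3/2$, so case (b) applies to it. Therefore $\crit(u)=\{y_3\}$, the only minimum point is $y_3$, and the only maximum point is $z_3$. This completes (d), and with it the proof of Theorem \ref{main}.
\end{proof}

\end{document}
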